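\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator\supp{supp}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Hess{Hess}
\DeclareMathOperator\osc{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\numberwithin{equation}{section}

\title{On the scattering phase of non-trapping obstacles -- loss of monotonicity, Riesz means and curvature effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Dirichlet scattering phase of a star-shaped obstacle is a monotone function of the frequency. We show that this fails for non-trapping obstacles in every dimension $n\geq 2$, which answers a question of Galkowski, Marchand, Wang and Zworski. We first construct smooth non-trapping obstacles whose phase moves backwards by an amount comparable to the leading Weyl term. We then prove that monotonicity can be destroyed by modifying the unit ball in an arbitrarily small region, with a uniform bound on the escape time of rays. This second construction applies to every Riesz mean of order less than one, and this range is optimal.
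\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the monotonicity of the scattering phase for the Dirichlet Laplacian in an exterior domain of $\R^n$, $n\geq2$.

We begin with the definitions. By an \emph{obstacle} we mean the closure $K$ of a bounded open set with $C^\infty$ boundary, such that $\R^n\setminus K$ is connected. Let $H_K$ be the Dirichlet Laplacian in $\R^n\setminus K$, let $H_0=-\Delta$ in $\R^n$, and let $S_K(k)$ be the scattering matrix at frequency $k>0$. The scattering phase is the continuous function
\[
\sigma_K(k)=\frac1{2\pi i}\log\det S_K(k)\,,\qquad \sigma_K(0^+)=0\,.
\]
We work with the spectral shift function $\xi_K(\lambda)=-\sigma_K(\sqrt\lambda)$. It is characterized by the Birman--Krein formula (see \cite{JK} and \cite[(1.2)]{GMWZ})
\begin{equation}\label{BK}
\tr\big(e^{-tH_0}-e^{-tH_K}\big)=t\int_0^\infty e^{-t\lambda}\,\xi_K(\lambda)\,d\lambda\,,\qquad t>0\,,
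\end{equation}
where $e^{-tH_K}$ is extended by zero on $L^2(K)$. Formula \eqref{BK} and the continuity of $\xi_K$ are the only facts from scattering theory that we use.

A \emph{ray} is a unit speed generalized billiard trajectory outside $K$, in the sense of Melrose and Sj\"ostrand \cite{MS}. We write $B_R=\{|x|<R\}$ and denote by $T_K(R)$ the supremum of the lengths of the rays contained in $\overline{B_R}$. The obstacle is \emph{non-trapping} if $T_K(R)<\infty$ for every $R$.

\vspace{0.2cm}\noindent
Helton and Ralston \cite{HR,Ra} proved that $\xi_K$ is non-decreasing when $K$ is star-shaped, and Jensen and Kato \cite{JK} deduced the Weyl law in that case. For non-trapping obstacles, Petkov and Popov \cite{PP} obtained complete high frequency expansions, from which monotonicity follows for large $k$. In the other direction, Galkowski, Marchand, Wang and Zworski \cite{GMWZ} showed that strong trapping destroys monotonicity, because it creates resonances close to the real axis. They pointed out that the non-trapping case was open. Their computations suggested that the phase might be monotone for every non-trapping obstacle, although they stopped short of a firm conjecture.

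Our first result gives a negative answer, and shows that the defect can be of the order of the leading Weyl term.

\begin{thm}\label{main1}
Let $n\geq2$. There is $c>0$ with the following property. For every sufficiently large $k$, there are a non-trapping obstacle $K\subset\overline{B_1}$, diffeomorphic to a ball, and frequencies $k\leq k_1<k_2\leq 2k$ such that
\begin{equation}
\xi_K(k_1^2)-\xi_K(k_2^2)\geq c\,k^n\,.
\end{equation}
When $n=2$, one can arrange in addition that $k_2\leq \frac65k_1$ and
\begin{equation}
\xi_K(k_2^2)\leq\tfrac35\,\xi_K(k_1^2)\,.
\end{equation}
\end{thm}

In these examples the rays may take a very long time to escape. One could therefore hope to recover monotonicity by bounding $T_K$, or by averaging in the energy. For $\gamma>0$, let us introduce the Riesz means
\begin{equation}\label{riesz}
\xi_K^{(\gamma)}(\lambda)=\gamma\int_0^\lambda(\lambda-\lambda')^{\gamma-1}\,\xi_K(\lambda')\,d\lambda'\,,
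\end{equation}
and set $\xi_K^{(0)}=\xi_K$. Our second result rules out both possibilities at once.

\begin{thm}\label{main2}
Let $n\geq2$, $0\leq\gamma<1$ and $\varepsilon>0$. There is an obstacle $K\subset\overline{B_1}$, diffeomorphic to a ball, such that:
\begin{enumerate}[(i)]
\item $K$ coincides with $\overline{B_1}$ outside a ball of radius $\varepsilon$;
\item $T_K(R)\leq 2R+3$ for every $R\geq1$;
\item $\xi_K^{(\gamma)}(\lambda_1)>\xi_K^{(\gamma)}(\lambda_2)$ for some $\lambda_2>\lambda_1>1/\varepsilon$.
\end{enumerate}
\end{thm}

Every obstacle satisfies $\xi_K\geq0$ (see Section \ref{general}). Hence $\xi_K^{(\gamma)}$ is non-decreasing when $\gamma\geq1$, and we obtain the exact threshold.

\begin{coro}
Let $n\geq2$ and $\gamma\geq0$. The function $\xi_K^{(\gamma)}$ is non-decreasing for every non-trapping obstacle in $\R^n$ if and only if $\gamma\geq1$.
\end{coro}

\begin{rem}
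In view of \cite{PP}, the obstacle has to depend on the frequency range in both theorems. Theorem \ref{main2} shows that the frequency beyond which the phase is monotone cannot be bounded in terms of the diameter and the escape time.
\end{rem}

The obstacles are obtained by digging grooves into a flat face of a convex body. For Theorem \ref{main1} we use many straight grooves, whose density of states blows up at the first transverse eigenvalue. For Theorem \ref{main2} we use a single bent groove, which holds a wave for an exponentially long time while all rays leave it in polynomial time.

Several ingredients are classical. The study of $\xi_K$ through the heat trace goes back to \cite{JK}. Bound states induced by bending were discovered by Exner and \v Seba \cite{ES}, and we use the trial function of Goldstone and Jaffe \cite{GJ}. Our non-trapping criterion is a variant of the escape function method of \cite{MRS}, and is close to the observation of \cite{HP} that rays do not turn back in a channel with parallel walls.

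\section{Generalities on the spectral shift function}\label{general}

For a bounded open set $U$, let $N_U(\lambda)$ be the number of Dirichlet eigenvalues of $U$ not exceeding $\lambda$. Let $\PP_{x,t}$ be the law of the Brownian loop $b$ with generator $\Delta$, duration $t$ and base point $x$. The Feynman--Kac formula \cite{Si} gives
\begin{equation}\label{FK}
t\int_0^\infty e^{-t\lambda}N_U(\lambda)\,d\lambda=(4\pi t)^{-n/2}\int_{\R^n}\PP_{x,t}(b\subset U)\,dx\,.
\end{equation}
For a compact set $K$, we put
\[
Z_K(t)=(4\pi t)^{-n/2}\int_{\R^n}\PP_{x,t}(b\text{ meets }K)\,dx\,.
\]
When $K$ is an obstacle, this is the left hand side of \eqref{BK}. The Gaussian tail of $\sup|b-x|$ yields
\begin{equation}\label{gauss}
Z_K(t)\leq C_t\int_{\R^n}e^{-c_t\dist(x,K)^2}\,dx\,.
\end{equation}

We shall use the continuity theorem for Laplace transforms \cite[XIII.1]{Fe}. It says that if the Laplace transforms of positive measures $m_j$ on $[0,\infty)$ have a finite limit for every $t>0$, then this limit is the Laplace transform of a positive measure $m$, and $m_j\to m$ vaguely. Here vague convergence means convergence against continuous functions with compact support in $[0,\infty)$.

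\begin{lemma}\label{box}
Let $K$ be compact. As $R\to\infty$, the measures $(N_{B_R}-N_{B_R\setminus K})\,d\lambda$ converge vaguely to a positive measure $m_K$ such that
\begin{equation}\label{mK}
t\int_{[0,\infty)}e^{-t\lambda}\,dm_K(\lambda)=Z_K(t)\,.
\end{equation}
If $K$ is an obstacle, then $m_K=\xi_K\,d\lambda$.
\end{lemma}

\begin{proof}
These measures are positive by the min-max principle. By \eqref{FK}, their Laplace transforms are given by the loops which stay in $B_R$ and meet $K$, so they increase to $Z_K(t)/t$. The continuity theorem gives $m_K$. The last assertion follows from \eqref{BK} and the injectivity of the Laplace transform.
\end{proof}

For obstacles, it follows that $\xi_K$ is invariant under Euclidean motions and that
\begin{equation}\label{basic}
\xi_K\geq0\,,\qquad \xi_K\leq\xi_{K'}\ \text{ if }K\subset K'\,,\qquad \xi_{rK}(\lambda)=\xi_K(r^2\lambda)\,.
\end{equation}
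The last two relations contain the theorem of Helton and Ralston.

\section{Grooved obstacles}\label{grooves}

\subsection{An escape criterion}

Let $\nu$ be the unit normal of $\partial K$ pointing out of $K$. We need only the following property of a ray $x(t)$: it is Lipschitz, $|\dot x|=1$ almost everywhere, and
\begin{equation}\label{ray}
\ddot x=\nu(x)\,\alpha\,,
\end{equation}
where $\alpha$ is a positive measure carried by $\{t:x(t)\in\partial K\}$.

Let us recall why \eqref{ray} also covers gliding rays and accumulating reflections (see \cite[Section 24.3]{Ho} for the definitions). Let $d=\dist(\cdot,K)$ and $\delta(t)=d(x(t))$. In boundary normal coordinates, the tangential variables obey the equations of free motion. Thus $\ddot x=(\ddot\delta-a)\nabla d$ near $\partial K$, where $a=\Hess d(\dot x,\dot x)$ is continuous. Since $\ddot\delta=a$ on $\{\delta>0\}$, the second derivative of $(\delta-\epsilon)_+$ is at least $a\mathbf 1_{\{\delta>\epsilon\}}$. Letting $\epsilon\to0$, we get $\ddot\delta\geq a\mathbf 1_{\{\delta>0\}}$. Finally, the contacts at which $a>0$ are isolated, so $a\leq0$ almost everywhere on $\{\delta=0\}$. Hence $\alpha=\ddot\delta-a\geq0$.

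By \eqref{ray}, $\dot x$ has locally bounded variation. We choose its right-continuous representative.

\begin{lemma}\label{escape}
Let $s$ be a smooth function on $\overline{\R^n\setminus K}$, and let $X$ be a compact subset of this set, contained in a closed ball of radius $r$. Assume that there are $A,c>0$ such that
\begin{align}
\Hess s(x)(w,w)&\geq-A\,|\nabla s(x)\cdot w| &&\text{for }x\in X,\ |w|=1\,,\label{H1}\\
\partial_\nu s&\geq c &&\text{on }X\cap\partial K\,.\label{H2}
\end{align}
Then, along any ray $x:[0,T]\to X$, the function $s(x(t))$ is first non-increasing and then increasing, where either stage may be absent. Moreover,
\begin{equation}\label{time}
T\leq 2r+\frac{2r}{c}\Big(\sup_X|\nabla s|+A\osc_X s\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Set $v=\nabla s(x)\cdot\dot x$. In the sense of measures on $(0,T)$,
\begin{equation}\label{dv}
dv=\Hess s(\dot x,\dot x)\,dt+\partial_\nu s\,d\alpha\geq-A|v|\,dt+c\,d\alpha\,.
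\end{equation}
In particular, $v$ has no downward jump, and $e^{At}v$ is non-decreasing as long as $v>0$. Once $v$ is positive, it therefore stays positive. This proves the first assertion and gives $\int_0^T|v|\,dt\leq2\osc_Xs$. Integrating \eqref{dv}, we obtain
\[
c\,\alpha\big((0,T)\big)\leq2\sup_X|\nabla s|+2A\osc_Xs\,.
\]
If $x_0$ is the center of the ball, then
\begin{equation}\label{virial}
d\big((x-x_0)\cdot\dot x\big)=dt+(x-x_0)\cdot\nu\,d\alpha\,.
\end{equation}
Hence $T\leq2r+r\,\alpha((0,T))$, and \eqref{time} follows.
\end{proof}

\subsection{The construction}

Let $K^0\subset\{x_1\leq0\}$ be a convex obstacle with a flat face. By this we mean that $K^0\cap\{x_1=0\}$ has a non-empty interior $F$ in the hyperplane $\{x_1=0\}$. We set
\[
\omega=(-\tfrac12,\tfrac12)^{n-1}\,,\qquad E_0=(n-1)\pi^2\,,
\]
so that $E_0$ is the first Dirichlet eigenvalue of $\omega$. Points of $\omega$ are written $y=(y_2,\dots,y_n)$.

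Let $\Gamma:[-\ell,0]\to\R^n$ be a smooth unit speed curve in a plane parallel to $(e_1,e_2)$, with unit normal $\mathbf n$ in that plane and curvature $\kappa$. We assume that $(\Gamma',\mathbf n)=(e_1,e_2)$ near $s=0$, and define
\[
\Psi(s,y)=\Gamma(s)+y_2\,\mathbf n(s)+\sum_{j\geq3}y_je_j\,,\qquad (s,y)\in[-\ell,0]\times\overline\omega\,.
\]
We call the image of $\Psi$ a \emph{channel} if $\Psi$ is an embedding, the mouth $\Psi(\{0\}\times\overline\omega)$ lies in $F$, and the rest of the image lies in the interior of $K^0$. In these coordinates the Euclidean metric is
\begin{equation}\label{metric}
(1-\kappa(s)y_2)^2\,ds^2+dy^2\,.
\end{equation}

Given finitely many disjoint channels and a profile $h\in C_c^\infty(\omega)$ with $0\leq h\leq\ell$, we remove from $K^0$ the set
\[
\{\Psi(s,y):-h(y)<s\leq0\}
\]
in each channel. We call the remaining set $K$ a \emph{grooved obstacle}. Inside a channel, $\partial K$ is the graph $s=-h(y)$, which joins $F$ smoothly. Replacing $h$ by $th$, $0\leq t\leq1$, gives an isotopy from $K^0$ to $K$. Thus $K$ is an obstacle diffeomorphic to a ball.

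\begin{prop}\label{nontrap}
Every grooved obstacle is non-trapping.
\end{prop}

\begin{proof}
We extend the coordinate $s$ of the channels by setting $s=\dist(\cdot,K^0)$ outside $K^0$. Near the mouths both definitions give $s=x_1$, so $s$ is smooth on $\overline{\R^n\setminus K}$.

Outside $K^0$ the function $s$ is convex, and \eqref{H1} holds. In a channel, $\nabla s\neq0$ and the level sets of $s$ are pieces of hyperplanes. The form $\Hess s$ therefore vanishes on $(\nabla s)^\perp$, which gives \eqref{H1} by compactness.

On the part of $\partial K$ outside the channels, $\partial_\nu s=1$. On the graph $s=-h(y)$, the orthogonality of the coordinates \eqref{metric} gives
\begin{equation}\label{normal}
\partial_\nu s=\frac{|\nabla s|^2}{\big(|\nabla s|^2+|\nabla_yh|^2\big)^{1/2}}>0\,.
\end{equation}
So Lemma \ref{escape} applies to $X=\overline{B_R}\cap\overline{\R^n\setminus K}$ for every $R$.
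\end{proof}

\section{Straight grooves and loss of monotonicity}

\subsection{A sum rule}

Let $c_n=(2\pi)^{-n}|B_1|$ be the Weyl constant. The next statement says that, to leading order, the states of the grooves are subtracted from the Weyl term of the full body.

\begin{prop}\label{sumrule}
Let $K^0$ be a convex obstacle. For each large $L$, let $K_L\subset LK^0$ be any obstacle and put $G_L=\operatorname{int}(LK^0)\setminus K_L$. Then, as $L\to\infty$,
\[
L^{-n}\big(\xi_{K_L}+N_{G_L}\big)\,d\lambda\longrightarrow c_n|K^0|\,\lambda^{n/2}\,d\lambda\quad\text{vaguely.}
\]
\end{prop}

\begin{proof}
For a loop $b$ based at $x$, consider
\[
\mathbf 1_{\{b\text{ meets }K_L\}}+\mathbf 1_{\{b\subset G_L\}}-\mathbf 1_{\{x\in LK^0\}}\,.
\]
This quantity is at most $1$ in absolute value, and it vanishes if $b$ does not meet $\partial(LK^0)$. By \eqref{BK}, \eqref{FK} and \eqref{gauss},
\[
\Big|\,t\int_0^\infty e^{-t\lambda}\big(\xi_{K_L}+N_{G_L}\big)\,d\lambda-\frac{L^n|K^0|}{(4\pi t)^{n/2}}\Big|\leq Z_{\partial(LK^0)}(t)\leq C_t\,L^{n-1}\,.
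\]
Since $t\int_0^\infty e^{-t\lambda}c_n\lambda^{n/2}\,d\lambda=(4\pi t)^{-n/2}$, the continuity theorem gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Let $\delta>0$ and $Q=[-1,0]\times[0,1]^{n-1}$. We choose $K^0$ as in Section \ref{grooves}, with $|K^0|\leq1+\delta$, so that the top face of $Q$ lies in $F$ and the rest of $Q$ lies in the interior of $K^0$.

In $LQ$ we place $\lfloor L/(1+\delta)\rfloor^{n-1}$ disjoint straight channels of length $L$. We take the profile $h=L\theta_L$, where $\theta_L\in C_c^\infty(\omega;[0,1])$ equals $1$ on $(1-L^{-1})\omega$. Let $K_L\subset LK^0$ be the resulting obstacle. It is non-trapping by Proposition \ref{nontrap}.

Each groove lies between two boxes $(-L,0)\times a\omega$, with $a=1-L^{-1}$ and $a=1$. The counting function of such a box is
\[
\sum_{j}\Big\lfloor\frac L\pi\big(\lambda-\pi^2|j|^2/a^2\big)_+^{1/2}\Big\rfloor\,,
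\]
where $j$ runs over the $(n-1)$-tuples of positive integers. Together with Proposition \ref{sumrule} and dominated convergence, this shows that $L^{-n}\xi_{K_L}\,d\lambda\to g_\delta\,d\lambda$ vaguely, where
\begin{equation}\label{limit}
g_\delta(\lambda)=c_n|K^0|\,\lambda^{n/2}-\frac1{\pi(1+\delta)^{n-1}}\sum_j\big(\lambda-\pi^2|j|^2\big)_+^{1/2}\,.
\end{equation}

The function $g_\delta$ is continuous, and its right derivative at $E_0$ is $-\infty$. We can thus fix $E_1\in(E_0,2E_0)$ with $g_\delta(E_1)<g_\delta(E_0)$. Let $\beta>0$ be small. Testing against continuous probability densities concentrated near $E_0$ and near $E_1$, we find, for every large $L$, points $\lambda_1,\lambda_2$ within distance $\beta$ of $E_0,E_1$ respectively such that
\[
L^{-n}\xi_{K_L}(\lambda_1)>g_\delta(E_0)-\beta\,,\qquad L^{-n}\xi_{K_L}(\lambda_2)<g_\delta(E_1)+\beta\,.
\]

Let $d_0$ be the diameter of $K^0$. Given $k$, we choose $L$ so that $Ld_0\sqrt{E_0}=\frac{11}{10}k$, and we put $K=(Ld_0)^{-1}K_L\subset\overline{B_1}$ and $k_i=Ld_0\sqrt{\lambda_i}$. Then $k\leq k_1<k_2\leq2k$, and $\xi_K(k_i^2)=\xi_{K_L}(\lambda_i)$ by \eqref{basic}. This proves the first assertion.

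When $n=2$, we have $E_0=\pi^2$ and we take $E_1=\pi^2+4$. As $\delta\to0$,
\[
g_\delta(E_0)\to\frac\pi4\,,\qquad g_\delta(E_1)\to\frac{\pi^2+4}{4\pi}-\frac2\pi=\frac\pi4\Big(1-\frac4{\pi^2}\Big)\,.
\]
Since $1-4/\pi^2<3/5$ and $1+4/\pi^2<(6/5)^2$, the second assertion follows by choosing $\delta$ and $\beta$ small. \hfill$\Box$

\section{Curvature effects}

In this section we prove Theorem \ref{main2}. The construction depends on a large parameter $P$. The constants $C$ and $c$ do not depend on $P$, nor on the parameters $\tau$ and $\mu$ introduced below.

\subsection{Bound states in a bent channel -- Reminder}

Fix a non-zero function $\kappa_0\in C_c^\infty((-2,-1))$, and consider the infinite curve with curvature $\kappa_0$ which is directed by $e_1$ for $s\geq-1$. We take $\kappa_0$ so small that $\|D\Psi-I\|\leq\frac12$ on $\R\times\overline\omega$. Then $\Psi$ is an embedding. With $J=1-\kappa_0(s)y_2$, the quadratic form of $-\Delta-E_0$ becomes
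\[
q(u)=\int_{\R\times\omega}\big(J^{-1}|\partial_su|^2+J|\nabla_yu|^2-E_0J|u|^2\big)\,ds\,dy\,.
\]
The following lemma is known \cite{ES,GJ,CDFK}. We include the argument of \cite{GJ}.

\begin{lemma}\label{bend}
There is $u_0\in C_c^\infty(\R\times\omega)$ such that $q(u_0)<0$.
\end{lemma}

\begin{proof}
Let $\chi$ be the normalized ground state of $\omega$, which is even in $y_2$. Let $\zeta\in C_c^\infty(\R)$ equal $1$ on $[-2,2]$, and put $\zeta_j(s)=\zeta(s/j)$ and $v=\kappa_0(s)y_2\chi(y)$. Then $q(\zeta_j\chi)=\int|\zeta_j'|^2\,ds=\mathcal O(1/j)$. An integration by parts in $y$ gives
\[
q(\zeta_j\chi,v)=-\int v\,\nabla_yJ\cdot\nabla_y\chi\,ds\,dy=-\frac12\int\kappa_0^2\,ds\,.
\]
Hence $q(\zeta_j\chi+\epsilon v)=\mathcal O(1/j)-\epsilon\int\kappa_0^2\,ds+\epsilon^2q(v)$, which is negative for small $\epsilon>0$ and then large $j$. We conclude by density.
\end{proof}

We fix $\ell_0\geq2$ and a compact set $\omega'\subset\omega$ with $\supp u_0\subset(-\ell_0,\ell_0)\times\omega'$. Let $\mu_*<E_0$ be the Rayleigh quotient of $u_0\circ\Psi^{-1}$ for $-\Delta$. We also fix $\lambda_*\in(\mu_*,E_0)$ and a compact interval $I\subset(\mu_*,\lambda_*)$ of positive length.

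\subsection{A family of obstacles}

We first flatten the unit ball near one boundary point. Locally, the sphere is the graph of $f(x')=\sqrt{1-|x'|^2}$. We replace $f$ by $\vartheta\circ f$, where $\vartheta$ is smooth, concave and non-decreasing, equal to the identity on $(-\infty,1-\delta]$, and constant near $1$. For small $\delta$, this gives a convex obstacle $K^0\subset\overline{B_1}$ with a flat face, which contains the origin and coincides with $\overline{B_1}$ outside the ball of radius $\varepsilon$ about the center of that face.

Put $L=P^4$, and translate $LK^0$ so that the center of its face is the origin. At this point we attach one channel, of length $\ell=3P+\ell_0$ and curvature $\kappa(s)=\kappa_0(s+3P)$. It fits in $LK^0$ for large $P$, and it is straight for $s\geq-3P-1$. Let $\theta_1,\theta_2\in C_c^\infty(\omega;[0,1])$ be fixed functions with $\theta_2=1$ on $\omega'$ and $\theta_1=1$ on $\supp\theta_2$. We denote by $K_\tau$ the grooved obstacle with profile
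\[
h_\tau=3P\,\theta_1+\tau\,\theta_2\,,\qquad 1\leq\tau\leq\ell_0\,.
\]

\begin{lemma}\label{geom}
For large $P$ and every $\tau$, the obstacle $K\subset\overline{B_1}$ obtained from $K_\tau$ by undoing the translation and the dilation satisfies (i) and (ii) of Theorem \ref{main2}.
\end{lemma}

\begin{proof}
After rescaling, the groove has diameter at most $CP/L$, which gives (i).

Before rescaling, we apply Lemma \ref{escape} to the closure $X$ of the groove. The constant $A$ and $\sup_X|\nabla s|$ are bounded, while $r$ and $\osc_Xs$ are at most $CP$. By \eqref{normal}, $\partial_\nu s\geq1/(CP)$. So a ray contained in $X$ has length at most $CP^3$. After rescaling, this length is at most $C/P\leq1$.

Now let $x:[0,T]\to\overline{B_R}$ be a ray for $K$. By the first assertion of Lemma \ref{escape}, the set $\{t:s(x(t))<0\}$ is an interval, and we have just seen that its length is at most $1$. Outside this interval, contacts occur only at points where $\partial K$ and $\partial K^0$ have the same normal, so that $x\cdot\nu\geq0$. There \eqref{virial} gives $d(x\cdot\dot x)\geq dt$. If the interval is empty, then $T\leq2R$. Otherwise, since the groove lies in $\overline{B_1}$, each of the two remaining pieces of the ray has length at most $R+1$. This proves (ii).
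\end{proof}

We return to the scale $L$, and cut the groove at $s=-P$. Let
\[
U_\tau=\{\Psi(s,y):-h_\tau(y)<s<-P\}\,,\qquad K'=K_\tau\cup\Psi\big([-\ell,-P]\times\overline\omega\big)\,.
\]
Since $\min(h_\tau,P)=\min(3P\theta_1,P)$, the compact set $K'$ does not depend on $\tau$. The parameter $\tau$ allows us to tune the cavity $U_\tau$ while keeping $K'$ fixed.

\begin{lemma}\label{tune}
For large $P$ and every $\mu\in I$, there is $\tau$ such that $\mu$ is the first Dirichlet eigenvalue of $U_\tau$.
\end{lemma}

\begin{proof}
The set $U_1$ lies in the straight part of the channel, so its first eigenvalue is at least $E_0$. The set $U_{\ell_0}$ contains the support of the translated trial function $u_0$, so its first eigenvalue is at most $\mu_*$. Multiplying $s+3P$ by $\tau'/\tau$ in the region $s<-3P$ defines a bi-Lipschitz map from $U_\tau$ onto $U_{\tau'}$, whose differential tends uniformly to the identity as $\tau'\to\tau$. The first eigenvalue is therefore continuous in $\tau$, and the intermediate value theorem applies.
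\end{proof}

\subsection{Decoupling of the cavity}

Let $V$ be equal to $(\pi/2P)^2$ on the straight box $\Psi((-2P,0)\times\omega)$, and to $0$ elsewhere. We take $P$ so large that $V\leq\min\big(1,\frac12(E_0-\lambda_*)\big)$. We denote by $\widetilde N_U$ the counting function of the Dirichlet realization of $-\Delta-V$ in $U$.

\begin{prop}\label{decouple}
There is a positive measure $D$, independent of $\tau$, such that on $[0,\lambda_*)$
\begin{equation}\label{decomp}
\xi_{K_\tau}\,d\lambda=m_{K'}-N_{U_\tau}\,d\lambda-\mathcal E_\tau\,,\qquad 0\leq\mathcal E_\tau\leq D+(\widetilde N_{U_\tau}-N_{U_\tau})\,d\lambda\,.
\end{equation}
Moreover, there is $c>0$ such that
\begin{gather}
m_{K'}([0,\lambda_*])\leq CL^n\,,\qquad D([0,\lambda_*])\leq C/P\,,\label{masses}\\
\int_0^{\lambda_*}(\widetilde N_{U_\tau}-N_{U_\tau})\,d\lambda\leq CP^2e^{-2cP}\,.\label{expsmall}
\end{gather}
\end{prop}

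\begin{proof}
\emph{Step 1: bracketing.} We define three Lipschitz functions of $s$ on $\R^n\setminus K_\tau$:
\begin{itemize}
\item $\chi_1=1$ for $s\geq0$, $\chi_1=\cos(\pi s/2P)$ on $[-P,0]$, and $\chi_1=0$ for $s\leq-P$;
\item $\chi_2=|\sin(\pi s/2P)|$ on $[-2P,0]$, and $\chi_2=0$ elsewhere;
\item $\chi_3=0$ for $s\geq-P$, $\chi_3=|\cos(\pi s/2P)|$ on $[-2P,-P]$, and $\chi_3=1$ for $s\leq-2P$.
\end{itemize}
They satisfy $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2=V$. For large $R$ and $u\in H_0^1(B_R\setminus K_\tau)$, the IMS localization formula reads
\[
\int|\nabla u|^2=\sum_{i=1}^3\int\big(|\nabla(\chi_iu)|^2-V|\chi_iu|^2\big)\,.
\]
Here $\chi_1u\in H_0^1(B_R\setminus K')$ and $\chi_3u\in H_0^1(U_\tau)$. The function $\chi_2u$ belongs to $H_0^1$ of the straight box, where $-\Delta-V\geq E_0-\sup V>\lambda_*$. On the other hand, $B_R\setminus K'$ and $U_\tau$ are disjoint open subsets of $B_R\setminus K_\tau$. The min-max principle thus gives, for $\lambda\leq\lambda_*$,
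\begin{equation}\label{bracket}
N_{B_R\setminus K'}+N_{U_\tau}\leq N_{B_R\setminus K_\tau}\leq\widetilde N_{B_R\setminus K'}+\widetilde N_{U_\tau}\,.
\end{equation}

\emph{Step 2: the exterior part.} Put $D_R=\widetilde N_{B_R\setminus K'}-N_{B_R\setminus K'}\geq0$. By the Feynman--Kac formula,
\[
t\int_0^\infty e^{-t\lambda}D_R\,d\lambda=(4\pi t)^{-n/2}\int_{\R^n}\mathbb E_{x,t}\Big[\big(e^{\int_0^tV(b_r)\,dr}-1\big)\mathbf 1_{\{b\subset B_R\setminus K'\}}\Big]\,dx\,.
\]
The right hand side increases with $R$. By Jensen's inequality in $r$ and translation invariance, it is at most $(4\pi t)^{-n/2}\int(e^{tV}-1)\,dx$. Hence $D_R\,d\lambda$ converges vaguely to a positive measure $D$. Taking $t=1$, we get
\[
D([0,\lambda_*])\leq C\int V\,dx\leq C/P\,.
\]
The first bound in \eqref{masses} follows from \eqref{mK} and \eqref{gauss}, since $K'$ has diameter at most $2L$. Letting $R\to\infty$ in \eqref{bracket} and using Lemma \ref{box}, we obtain \eqref{decomp}.

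\emph{Step 3: the cavity.} We use an Agmon estimate. Let $u$ be a normalized real eigenfunction of $-\Delta-V$ in $U_\tau$, with eigenvalue $\widetilde\mu\leq\lambda_*$. Define $c>0$ by $8c^2=E_0-\lambda_*$, and let $\rho=(e^{c(s+3P)}-1)_+$. We have
\[
\int|\nabla(\rho u)|^2-\int(V+\widetilde\mu)\rho^2u^2=\int|\nabla\rho|^2u^2\,.
\]
Since $\rho u$ is supported in the straight part of the channel, the left hand side is at least $4c^2\int\rho^2u^2$. The right hand side is at most $2c^2\int\rho^2u^2+2c^2$. Thus $\int\rho^2u^2\leq1$. As $V\leq1$, and $\rho\geq e^{cP}-1$ on $\supp V$, we get
\[
\int Vu^2\leq(e^{cP}-1)^{-2}\,.
\]

Let $\widetilde\mu_1\leq\dots\leq\widetilde\mu_M$ be the eigenvalues of $-\Delta-V$ in $U_\tau$ not exceeding $\lambda_*$, and let $\mu_j$ be those of $-\Delta$. By \eqref{FK}, $M\leq N_{U_\tau}(\lambda_*+1)\leq C|U_\tau|\leq CP$. Using the span of the first $j$ eigenfunctions of $-\Delta-V$ as a trial space for $-\Delta$, we find
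\[
0\leq\mu_j-\widetilde\mu_j\leq M(e^{cP}-1)^{-2}\,,\qquad j\leq M\,.
\]
Summing over $j$ gives \eqref{expsmall}.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

It remains to prove (iii). We have no pointwise information on $m_{K'}$ or $D$, so we select the energy by averaging and then tune the cavity to it.

Fix $\varphi\in C_c^\infty((-1,1))$ with $\varphi\geq0$ and $\varphi(0)>0$. Put $\Phi=\varphi$ if $\gamma=0$, and
\[
\Phi(z)=\gamma\int_0^\infty r^{\gamma-1}\varphi(z+r)\,dr\qquad\text{if }0<\gamma<1\,.
\]
Then $\Phi$ is smooth and non-negative, $\Phi(0)>0$, and $\Phi(z)=0$ for $z\geq1$. As $z\to-\infty$, we have $\Phi(z)=\mathcal O(|z|^{\gamma-1})$ and $\Phi'(z)=\mathcal O(|z|^{\gamma-2})$. In particular, $\Phi'$ is bounded and, because $\gamma<1$, integrable.

Let $\eta=e^{-cP}$ and, for $\mu\in I$, let $F_\mu(\lambda)=\Phi\big((\lambda-\mu)/\eta\big)$. For large $P$ we have $[\mu-\eta,\mu+\eta]\subset(\mu_*,\lambda_*)$. By \eqref{riesz} and Fubini's theorem,
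\begin{equation}\label{test}
-\int_0^\infty\xi_{K_\tau}^{(\gamma)}(\lambda)\,\frac{d}{d\lambda}\Big[\varphi\Big(\frac{\lambda-\mu}\eta\Big)\Big]\,d\lambda=-\eta^\gamma\int_0^\infty F_\mu'\,\xi_{K_\tau}\,d\lambda\,.
\end{equation}
The left hand side is non-negative whenever $\xi_{K_\tau}^{(\gamma)}$ is non-decreasing on $(\mu-\eta,\mu+\eta)$. We shall choose $\mu$ and $\tau$ so that it is negative.

Consider the continuous function
\[
\mathcal A(\mu)=-\int F_\mu'\,dm_{K'}+\int|F_\mu'|\,dD\,,\qquad\mu\in I\,,
\]
which does not depend on $\tau$. Let $w$ be a fixed smooth probability density supported in the interior of $I$. Since $\partial_\lambda F_\mu=-\partial_\mu F_\mu$, we have, uniformly for $\lambda\in[0,\lambda_*]$,
\[
\Big|\int w(\mu)F_\mu'(\lambda)\,d\mu\Big|=\Big|\int w'(\mu)F_\mu(\lambda)\,d\mu\Big|\leq C\eta\int_{-\lambda_*/\eta}^1\Phi(z)\,dz\leq C\eta^{1-\gamma}\,,
\]
and
\[
\int w(\mu)|F_\mu'(\lambda)|\,d\mu\leq\|w\|_\infty\|\Phi'\|_{L^1}\,.
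\]
By \eqref{masses}, $\int w\mathcal A\,d\mu\leq C(\eta^{1-\gamma}L^n+P^{-1})$. Hence there is $\mu\in I$ such that
\begin{equation}\label{goodmu}
\mathcal A(\mu)\leq C\big(P^{4n}e^{-(1-\gamma)cP}+P^{-1}\big)\,.
\end{equation}

For this $\mu$, we choose $\tau$ by Lemma \ref{tune}. The eigenvalues $\mu_j$ of $U_\tau$ then satisfy $\mu_1=\mu$, and therefore
\[
\int_0^\infty F_\mu'\,N_{U_\tau}\,d\lambda=-\sum_jF_\mu(\mu_j)\leq-\Phi(0)\,.
\]
Combining this with \eqref{decomp}, \eqref{expsmall} and $|F_\mu'|\leq C/\eta$, we obtain
\[
-\int_0^\infty F_\mu'\,\xi_{K_\tau}\,d\lambda\leq\mathcal A(\mu)-\Phi(0)+CP^2e^{-cP}\,.
\]
By \eqref{goodmu}, this is negative for large $P$. In view of \eqref{test}, $\xi_{K_\tau}^{(\gamma)}$ fails to be non-decreasing on $(\mu-\eta,\mu+\eta)$.

Finally, let $K$ be the rescaled obstacle of Lemma \ref{geom}. By \eqref{basic}, $\xi_K^{(\gamma)}(L^2\lambda)=L^{2\gamma}\xi_{K_\tau}^{(\gamma)}(\lambda)$. Since $L^2\mu_*>1/\varepsilon$ for large $P$, this proves (iii). \hfill$\Box$

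\section{Further questions}

Non-trapping is not the geometric condition behind monotonicity, and we do not know what the right one is. By \eqref{basic}, it is sufficient that $K$ contain a congruent copy of $rK$ for every $r\in(0,1)$.

The obstacles of Theorem \ref{main2} have very large curvature. We expect, but have not proved, that the frequency beyond which $\xi_K$ is monotone can be bounded in terms of the escape time, the reach of $\partial K$ and finitely many derivatives of its curvature.

It would also be interesting to determine the infimum of $\xi_K(\lambda_2)/\xi_K(\lambda_1)$ over all planar non-trapping obstacles and all $0<\lambda_1<\lambda_2$. Formula \eqref{limit} shows that it is at most $1-4/\pi^2$.

\end{document}
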